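\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\mt}{\mathrm{MT}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Maximal $0$-PIM and solvability]{Maximal $0$-PIM and solvability in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give an elementary proof of the theorem of Feldvoss, Siciliano, and Weigel
that a finite-dimensional restricted Lie algebra of characteristic $p>3$ is solvable exactly
when the projective cover of its trivial module is induced from a torus. The proof uses toral
switching and a short computation in the tensor square of the adjoint module. It needs no
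classification of simple Lie algebras and no representation theory of Lie algebras of Cartan
type. It also applies to $p=3$, a case which those authors left open.
\end{abstract}


\maketitle

\section*{Introduction}

Wolfgang Willems \cite{Wil} studied the finite groups for which the projective cover of the
trivial module is as small as possible, and Gunter Malle and Thomas Weigel \cite{MW} showed
that the groups having this property for all primes are the solvable ones. A counterpart for
restricted Lie algebras was found by J\"org Feldvoss, Salvatore Siciliano, and Thomas Weigel
\cite{FSW}. Let $L$ be a finite-dimensional restricted Lie algebra over a field $\F$ of
characteristic $p>0$, let $P_L(\F)$ be the projective cover of the trivial module over the
restricted enveloping algebra $u(L)$, and let $\mt(L)$ be the maximal dimension of a torus
of $L$. Then $L$ is said to have {\em maximal $0$-PIM\/} if
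$$\dim P_L(\F)=p^{\dim L-\mt(L)}\,.$$
According to \cite[Theorem 6.3]{FSW}, for $p>3$ this happens if, and only if, $L$ is solvable.
For $p=2$ there are non-solvable examples. One is given in \cite{FSW}, and Benedetta
Lancellotti and Thomas Weigel \cite{LW} extended it to an infinite family.

The only proof of this theorem known to us is the original one. It reduces to toral rank two
by a theorem on $2$-sections, and then goes through the classification of the simple Lie
algebras of absolute toral rank two due to Alexander Premet and Helmut Strade (see \cite{PS}
and \cite{StrII}). The algebra $H(2;\underline{1};\Phi(\tau))^{(1)}$ requires in addition a
study of filtered induced modules and an irreducibility theorem for Hamiltonian Lie algebras.
The same classification underlies a later solvability criterion of Hao Chang \cite{Ch}.

In this paper we give a proof which uses none of these results and is valid for every $p>2$
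(see Theorem \ref{main}). Its main step is the identity
$$\alpha([x,y]_s)=\beta(x_s)\,\alpha(y_s)\qquad(x\in L_\alpha,\ y\in L_\beta)$$
for the semisimple parts of weight vectors, which holds whenever the tori of maximal dimension
have no invariants in $[L,L]$. In a minimal counterexample this identity yields a homomorphism
from a subalgebra onto a Lie algebra with an explicit multiplication table, and the
contradiction can be read off from that table.

The first section expresses the property of having maximal $0$-PIM in terms of the invariants
of a torus. This criterion, and the idea of applying it to the derived subalgebra of a minimal
counterexample, come from \cite{FSW}. In Section 2 we verify the criterion directly for
solvable Lie algebras. Section 3 is concerned with toral switching, a technique introduced by
David Winter \cite{Win} and developed by Richard Block and Robert Wilson \cite{BW} and by
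Premet \cite{Pre}. We prove the little that we need of it. In Section 4 we establish the above
identity and construct the homomorphism, whose target is one of the algebras of Block
\cite{Blo}. The last section contains the proof of the theorem.

We end the introduction with our conventions. All Lie algebras and modules are
finite-dimensional, and all modules for restricted Lie algebras are restricted. We write $M^X$
for the subspace of a module $M$ annihilated by $X\subseteq L$, and $\langle X\rangle_p$ for
the $p$-subalgebra generated by $X$. An element $z$ is {\em semisimple\/} if
$z\in\langle z^{[p]}\rangle_p$ and {\em toral\/} if $z^{[p]}=z$. A {\em torus\/} is an abelian
$p$-subalgebra consisting of semisimple elements. Besides the basic properties of induced
modules and projective covers, we use only the following textbook facts (see
\cite[Sections 2.1 and 2.3]{SF}).
\begin{itemize}
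\item[(F1)] By Jacobson's formula, $z\mapsto z^{[p]}$ is $p$-semilinear modulo $[L,L]$, and
$[t,x]=x$ implies $(t+x)^{[p]}=t^{[p]}+x+x^{[p]}$. If $I$ is an ideal of $L$, then
$J:=\langle I\rangle_p$ satisfies $[J,L]\subseteq I$ and $[J,J]=[I,I]$.
\item[(F2)] For every $z\in L$ the element $z^{[p]^k}$ is semisimple for large $k$. Commuting
semisimple elements generate a torus, and the modules of a torus are completely reducible.
\item[(F3)] Let $\F$ be algebraically closed. Every $z\in L$ is uniquely a sum $z_s+z_n$ of
commuting elements with $z_s$ semisimple and $z_n$ $p$-nilpotent, and
$z_s\in\langle z^{[p]}\rangle_p$. An abelian $p$-subalgebra is a torus exactly when its
$p$-mapping is bijective, and then it has a basis of toral elements.
\end{itemize}

\section{The $0$-PIM and the invariants of a torus}

Our first lemma is essentially \cite[Proposition 1.2 and Lemma 6.1]{FSW}. We include the short
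proof. As usual, $\ind_T^L(\F):=u(L)\otimes_{u(T)}\F$.

\begin{lem}\label{crit}
For a torus $T$ of a restricted Lie algebra $L$ the following statements are equivalent:
\begin{enumerate}
\item[(1)] $L$ has maximal $0$-PIM and $\dim T=\mt(L)$.
\item[(2)] $\ind_T^L(\F)$ is indecomposable.
\item[(3)] $S^T=0$ for every non-trivial irreducible $L$-module $S$.
\end{enumerate}
If they hold, then $P_L(\F)\cong\ind_T^L(\F)$.
\end{lem}

\begin{proof}
By (F2), $Q:=\ind_T^L(\F)$ is projective, and Frobenius reciprocity gives
$\Hom_L(Q,S)\cong S^T$. Hence $P_L(\F)$ occurs exactly once among the indecomposable summands
of $Q$, and each of (2) and (3) says that $Q\cong P_L(\F)$. As $P_L(\F)$ is also a summand of
the module induced from a torus of maximal dimension, we have
$$\dim P_L(\F)\le p^{\dim L-\mt(L)}\le p^{\dim L-\dim T}=\dim Q\,.$$
So (1) says the same.
\end{proof}

\begin{cor}\label{inherit}
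Let $L$ be a restricted Lie algebra with maximal $0$-PIM, and let $T$ be a torus of $L$ of
maximal dimension. Then the following statements hold:
\begin{enumerate}
\item[(1)] Every factor algebra of $L$ by a $p$-ideal, every $p$-subalgebra containing $T$,
and every scalar extension of $L$ has maximal $0$-PIM.
\item[(2)] If an element $u$ of the augmentation ideal of $u(L)$ commutes with $T$, then $u$
acts nilpotently on $M^T$ for every $L$-module $M$.
\end{enumerate}
\end{cor}

\begin{proof}
(1): Condition (3) of Lemma \ref{crit} passes to the image of $T$ in a factor algebra.
Condition (2) passes to a $p$-subalgebra $K\supseteq T$, because $\ind_T^L(\F)$ is induced from
$\ind_T^K(\F)$. It also passes to scalar extensions. Indeed, the endomorphism algebra of
$\ind_T^L(\F)\cong P_L(\F)$ has a nilpotent ideal of codimension one, and so it remains local
over any extension field.

(2): Let $(M_i)$ be an ascending composition series of $M$. Each factor $M_i/M_{i-1}$ is
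trivial or has no non-zero $T$-invariants, and therefore $uM_i^T\subseteq M_{i-1}^T$.
\end{proof}

\section{Solvable restricted Lie algebras}

The next result was obtained in \cite[Section 2]{FSW} from a dimension formula for projective
covers. It also follows from Schur's lemma.

\begin{thm}\label{solv}
Let $L$ be a solvable restricted Lie algebra over any field $\F$ of prime characteristic.
Then $L$ has maximal $0$-PIM, and $P_L(\F)\cong\ind_T^L(\F)$ for every maximal torus $T$ of $L$.
\end{thm}

\begin{proof}
Let $\varphi\colon L\to\mathfrak{gl}(S)$ be an irreducible representation with $S^T\ne0$. By
Lemma~\ref{crit}, we have to show that $\varphi(L)=0$. As $\varphi(L)$ is solvable, it is
enough to show that each of its abelian ideals $A$ is zero.

Let $a\in A$. Since $(\ad a)^2$ vanishes on $\varphi(L)$, the element $a^p$ is central in
$\varphi(L)$. By complete reducibility, $a^p=\varphi(c)$ for some $c\in L^T$. By (F2) and the
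maximality of $T$, we have $c^{[p]^k}\in T$ for large $k$. Thus $a^{p^{k+1}}$ is an
$L$-endomorphism of $S$ which annihilates $S^T$, and so it is zero by Schur's lemma. Hence $A$
consists of commuting nilpotent operators. Consequently, $S^A$ is a non-zero submodule of $S$,
and $A=0$.
\end{proof}

\section{Toral switching and cycles of weight vectors}

In this section and the next, $L$ is a restricted Lie algebra over an algebraically closed
field $\F$ of characteristic $p>0$, and $T$ is a torus of $L$ of maximal dimension. By a
{\em weight\/} we mean any $\mu\in T^*$ with $\mu(t^{[p]})=\mu(t)^p$ for all $t\in T$. The
weights form a vector space over $\F_p$, and $L=\bigoplus_\mu L_\mu$ with $L_0=L^T$. The
elements of the spaces $L_\mu$ are called {\em weight vectors}.

If $x\in L_\alpha$, then $(\ad x)^2(T)=0$, so that $x^{[p]}$ and $x_s$ centralize $T$. Since
$T$ is maximal and $[x_s,x]=0$, we obtain
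\begin{equation}\label{eq:ss}
x^{[p]}\in L_0\,,\qquad x_s\in T\,,\qquad\alpha(x_s)=0\,.
\end{equation}
Suppose that $\alpha\ne0$. Choose a toral element $t\in T$ with $\alpha(t)=1$, let $R$ be the
subtorus $\Ker(\alpha)$ of $T$, and for $\lambda\in\F$ put
\begin{equation}\label{eq:switch}
t_\lambda:=t+\lambda x+\sum_{k\ge1}\lambda^{p^k}x_n^{[p]^k}\,,\qquad
T_\lambda:=R+\F t_\lambda\,.
\end{equation}
The sum is finite, so $t_\lambda$ is a polynomial in $\lambda$.

\begin{lem}\label{switch}
With this notation the following statements hold:
\begin{enumerate}
\item[(1)] $T_\lambda$ is a torus of maximal dimension, and $t_\lambda=(t+\lambda x)_s$.
\item[(2)] Let $y\in L_\beta$, and let $\xi$ run through the $p$ solutions of
$\xi^p-\xi=\lambda^p\beta(x_s)^p$. Then $y$ is the sum of the elements
$$y_\xi:=y-(\ad t_\lambda-\xi)^{p-1}(y)\,,$$
and these satisfy $[t_\lambda,y_\xi]=\xi y_\xi$ and $[r,y_\xi]=\beta(r)y_\xi$ for all $r\in R$.
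\end{enumerate}
\end{lem}

\begin{proof}
(1): For $k\ge1$ the elements $x_n^{[p]^k}=x^{[p]^k}-x_s^{[p]^k}$ are $p$-nilpotent and commute
with $T$, with $x$, and with each other. Hence $T_\lambda$ is abelian, and (F1) gives
\begin{equation}\label{eq:AS}
t_\lambda^{[p]}-t_\lambda=\lambda^p(x^{[p]}-x_n^{[p]})=\lambda^px_s^{[p]}\in R\,.
\end{equation}
Moreover, $t_\lambda\notin R$, because its component in $L_0$ has semisimple part $t$. So
$T_\lambda$ is an abelian $p$-subalgebra of dimension $\dim T$ with bijective $p$-mapping.
Both assertions now follow from (F3).

(2): The subspace of $L$ on which $R$ acts via $\beta$ is invariant under $\ad t_\lambda$. By
\eqref{eq:AS}, $\ad t_\lambda$ satisfies on it the separable polynomial
$X^p-X-\lambda^p\beta(x_s)^p$, whose roots form a coset of $\F_p$. Therefore
$1-(\ad t_\lambda-\xi)^{p-1}$ is the projection onto the $\xi$-eigenspace in this subspace.
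\end{proof}

For $x,y\in L$ we write $x\to y$ if $(\ad x)^{\dim L}(y)\ne0$, or equivalently, if
$[x_s,y]\ne0$. For a weight vector $x$ and $0\ne y\in L_\beta$ this means that
$\beta(x_s)\ne0$. A {\em cycle\/} of length $k$ is a sequence
$$x_1\to x_2\to\dots\to x_k\to x_1$$
of weight vectors for one and the same torus of maximal dimension. Clearly, $k\ge2$.

We can shorten a cycle by moving the torus along a closed curve which permutes its weight
spaces. Such permutations are the subject of Rolf Farnsteiner's theory of toral stabilizers
\cite{Far}, but here one explicit curve is enough.

\begin{pro}\label{cycle}
If $L$ contains a cycle, then it contains a cycle of length two, possibly for another torus of
maximal dimension.
\end{pro}

\begin{proof}
Among the cycles for all tori of maximal dimension choose one of minimal length $k$, say with
torus $T$ and $x_j\in L_{\alpha_j}$, the indices being taken modulo $k$. Suppose that $k\ge3$.
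By minimality, $x_i\to x_j$ holds only for $j=i+1$. Put $x:=x_2$ and $\alpha:=\alpha_2$, which
is non-zero as $x_1\to x_2$. After rescaling $x$ we have $\alpha_3(x_s)=1$ and
$\alpha_j(x_s)=0$ for $j\ne3$.

For $\tau\in\F$ put $\lambda:=\tau^p-\tau$, and in the notation of Lemma \ref{switch}(2) define
$$y_j(\tau):=(x_j)_{\alpha_j(t)}\quad(j\ne2,3)\,,\qquad
y_3(\tau):=(x_3)_\xi+[x,x_3]_\xi\,,$$
where $\xi:=\alpha_3(t)+\tau^p$. This is legitimate, because $\xi^p-\xi=\lambda^p$, and because
$\alpha_3$ and $\alpha+\alpha_3$ agree on $R$. These elements are weight vectors for
$T_\lambda$, and they are polynomials in $\tau$.

For $\tau=0$ and $\tau=1$ we have $t_\lambda=t$. Thus $y_j(0)=x_j$ for all $j\ne2$, and the
relations $y_3(\tau)\to\dots\to y_k(\tau)\to y_1(\tau)$ hold for $\tau=0$. On the other hand,
$y_1(1)=x_1$ and $y_3(1)=[x,x_3]\ne0$. Since
$(\alpha_2+\alpha_3)((x_1)_s)=\alpha_2((x_1)_s)\ne0$, the relation $y_1(\tau)\to y_3(\tau)$
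holds for $\tau=1$. Each of these relations expresses the non-vanishing of a polynomial in
$\tau$. As $\F$ is infinite, they hold simultaneously for some $\tau$. This gives a cycle of
length $k-1$, which is a contradiction.
\end{proof}

\section{Derived subalgebras without zero weight}

Throughout this section we assume the following:
\begin{itemize}
\item[(Z)] $[L,L]^T=0$ for every torus $T$ of $L$ of maximal dimension.
\end{itemize}
For each such $T$ we then have $[L,L]=\bigoplus_{\mu\ne0}L_\mu$ and $L=L^T\oplus[L,L]$. In
particular, $L^T$ is abelian, so that $c\mapsto c_s$ is a linear map from $L^T$ to $T$.

Fix $T$. We extend every weight $\mu$ to a linear form on $L$ by setting $\mu(c+v):=\mu(c_s)$
for $c\in L_0$ and $v\in[L,L]$. By (F1),
$$\tilde\mu(z):=\mu(z^{[p]})^{1/p}$$
defines a second linear form on $L$, and \eqref{eq:ss} shows that
\begin{equation}\label{eq:tilde}
\tilde\mu(v)=\mu(v_s)\quad\mbox{ for every weight vector }v\,.
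\end{equation}
In particular, $\tilde\mu$ and $\mu$ agree on $L_0$.

\begin{pro}\label{identity}
Assume {\rm(Z)}, and let $x\in L_\alpha$ and $y\in L_\beta$ with $\alpha\ne0$. Then
$$\alpha([x,y]_s)=\beta(x_s)\,\alpha(y_s)\,.$$
\end{pro}

\begin{proof}
We may assume that $y\ne0$, and we use the notation of Lemma \ref{switch}. By
\eqref{eq:switch} and \eqref{eq:tilde}, the difference of the two sides is the coefficient of
$\lambda$ in the polynomial
$$g(\lambda):=\tilde\alpha\big([t_\lambda,y]-\lambda\beta(x_s)y\big)\,.$$
We will prove that $g$ is constant by exhibiting $-g(\lambda)^p$ as an eigenvalue of a matrix
whose entries are polynomials in $\lambda$ of degree less than $p$.

By \eqref{eq:ss} and \eqref{eq:tilde}, the forms $\tilde\alpha$ and $\alpha$ agree on the
$p$-subalgebra $L^R=\bigoplus_{i\in\F_p}L_{i\alpha}$. So every $v\in L^R$ satisfies
$\alpha(v^{[p]})=\alpha(v)^p$. It follows that $\alpha$ vanishes on the $p$-nilpotent elements
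of $L^R$, and thus $\alpha(v_s)=\alpha(v)$ for $v\in L^R$. In particular, $\alpha(t_\lambda)=1$.
Fix $\lambda$ and put
$$a_\xi:=\alpha(y_\xi^{[p]})\,,\qquad z_\xi:=y_\xi^{[p]}-a_\xi(t+\lambda x)\,,\qquad
z:=\sum_\xi z_\xi\,.$$
As $y_\xi$ is a weight vector for $T_\lambda$, the element $z_\xi$ lies in the abelian algebra
$L^{T_\lambda}\subseteq L^R$. Since $\alpha(z_\xi)=0$, its semisimple part
$$(z_\xi)_s=(y_\xi^{[p]})_s-a_\xi t_\lambda\in T_\lambda$$
is annihilated by $\alpha$, and hence belongs to $R$. Taking the bracket with $y_\xi$ gives
$\beta((z_\xi)_s)=-\xi a_\xi$, which is also true if $y_\xi=0$. Therefore $z_s\in R$, and
$$\beta(z_s)=-\sum_\xi\xi a_\xi
=-\sum_\xi\big(\xi-\lambda\beta(x_s)\big)^p\,\tilde\alpha(y_\xi)^p=-g(\lambda)^p\,.$$
As $L_\beta\ne0$, this is an eigenvalue of $\ad z_s$, and thus of $\ad z$.

By (F1), $z$ is congruent modulo $[L,L]$ to $c:=y^{[p]}-\alpha(y^{[p]})t\in L_0$, which does
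not depend on $\lambda$. The same congruence holds for
$$z':=\sum_{i=0}^{p-1}\frac{(-\lambda)^i}{i!}(\ad x)^i(c)\in L^R\,.$$
The bracket $[t+\lambda x,z']$ telescopes to a multiple of $(\ad x)^p(c)=[x^{[p]},c]$, which
vanishes because $L_0$ is abelian. So $z'$ also commutes with $t_\lambda=(t+\lambda x)_s$.
Hence $z-z'\in[L,L]^{T_\lambda}$, and (Z) yields $z=z'$.

We conclude that the polynomial $\det(g(\lambda)^p+\ad z')$ vanishes identically. The entries
of $\ad z'$ have degree at most $p-1$ in $\lambda$. If $g$ were not constant, then the term
$g(\lambda)^{p\dim L}$ of this determinant would have larger degree than all the others, which
is impossible.
\end{proof}

Now let $x\to y\to x$ be a cycle with $x\in L_\alpha$ and $y\in L_\beta$. By \eqref{eq:ss}, the
weights $\alpha$ and $\beta$ are linearly independent. Let $\omega$ be the alternating bilinear
form on $\Gamma:=\F_p\alpha\oplus\F_p\beta$ with $\omega(\alpha,\beta)=1$. The {\em Block
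algebra\/} $B$ is the Lie algebra with basis $\{e_\gamma\mid0\ne\gamma\in\Gamma\}$ and bracket
$$[e_\gamma,e_\delta]=\omega(\gamma,\delta)\,e_{\gamma+\delta}\,,\qquad\mbox{where }e_0:=0\,.$$

\begin{pro}\label{block}
Assume {\rm(Z)}, and let $x\to y\to x$ be a cycle as above. Then there exist a $T$-invariant
subalgebra $H$ of $G:=\bigoplus_{0\ne\gamma\in\Gamma}L_\gamma$ and a homomorphism of Lie
algebras $\rho\colon H\to B$ such that $\rho(H\cap L_\gamma)=\F e_\gamma$ for all
$0\ne\gamma\in\Gamma$.
\end{pro}

\begin{proof}
Let $0\ne\gamma\in\Gamma$ and $v\in L_\gamma$. The additive map $\mu\mapsto\mu(v_s)$ on $\Gamma$
vanishes at $\gamma$, so there is a unique $\sigma(v)\in\F$ such that
$$\mu(v_s)=\sigma(v)\,\omega(\gamma,\mu)\quad\mbox{ for all }\mu\in\Gamma\,.$$
By \eqref{eq:tilde}, $\sigma$ is linear on $L_\gamma$. Define a linear map $\rho\colon G\to B$
by $\rho(v):=\sigma(v)e_\gamma$. If $w\in L_\delta$, where $\gamma,\delta\in\Gamma$ are linearly
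independent, then Proposition \ref{identity} reads
$$\sigma([v,w])\,\omega(\delta,\gamma)
=\sigma(v)\,\omega(\gamma,\delta)\,\sigma(w)\,\omega(\delta,\gamma)\,.$$
After cancelling $\omega(\delta,\gamma)$ this becomes
\begin{equation}\label{eq:hom}
\rho([v,w])=[\rho(v),\rho(w)]\,.
\end{equation}

Let $H$ be the span of all brackets $v=[a,b]$ of weight vectors $a,b\in G$ with linearly
independent weights. Take such a bracket $v$, of weight $\gamma$, and any weight vector
$w\in G$, of weight $\delta\ne0$. We claim that $[v,w]\in H$ and that \eqref{eq:hom} holds. This
is already known if $\delta\notin\F_p\gamma$. If $\delta=-\gamma$, then $[v,w]=0$ by (Z), and
both sides of \eqref{eq:hom} vanish. In the remaining case, each of the four brackets on the
right-hand side of
$$[v,w]=[a,[b,w]]-[b,[a,w]]$$
is taken between vectors of linearly independent weights, so the claim follows from the Jacobi
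identity in $B$. Thus $H$ is a subalgebra, and $\rho$ is a homomorphism on $H$.

Finally, the set of all $\gamma$ with $\rho(L_\gamma)\ne0$ contains $\alpha$ and $\beta$,
because $x\to y\to x$. By \eqref{eq:hom}, it is closed under sums of linearly independent
pairs. So for $j\ne0$ it contains $\alpha+j\beta$, and then every $i\alpha+j\beta$. By symmetry,
it is all of $\Gamma\setminus\{0\}$. As every $\gamma\ne0$ is the sum of a linearly independent
pair, \eqref{eq:hom} gives $\rho(H\cap L_\gamma)\ne0$.
\end{proof}

\section{Solvability of restricted Lie algebras with maximal $0$-PIM}

We can now prove the main result. For $p>3$ it is \cite[Theorem 6.3]{FSW}.

\begin{thm}\label{main}
A finite-dimensional restricted Lie algebra over an arbitrary field of characteristic $p>2$ has
maximal $0$-PIM if, and only if, it is solvable.
\end{thm}

\begin{proof}
Solvable restricted Lie algebras have maximal $0$-PIM by Theorem \ref{solv}. Suppose that $L$
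has maximal $0$-PIM and is not solvable. By Corollary \ref{inherit}(1), we may assume that $\F$
is algebraically closed, and we choose $L$ of minimal dimension. Let $T$ be a torus of maximal
dimension, and let $I$ be a minimal non-zero ideal of $L$.

If $I$ were abelian, then $L/\langle I\rangle_p$ would be a smaller counterexample, by (F1) and
Corollary \ref{inherit}(1). So $[I,I]=I$. The $p$-subalgebra $T+\langle I\rangle_p$ is therefore
not solvable, and it has maximal $0$-PIM by Corollary \ref{inherit}(1). Hence it is equal to
$L$, and $[L,L]=I$ by (F1). As $I$ is an irreducible $L$-module of dimension greater than one,
Lemma \ref{crit} shows that $L$ satisfies (Z).

Choose a basis of $I$ consisting of weight vectors, and let $y\in L_\beta$ be one of its
elements. If $\tilde\beta(I)=0$, then $\tilde\beta=\beta$ on $L=L_0\oplus I$, that is,
$\beta(z^{[p]})=\beta(z)^p$ for all $z\in L$. Then $-\beta$ defines a one-dimensional
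restricted $L$-module $\F_{-\beta}$, and $I\otimes\F_{-\beta}$ is a non-trivial irreducible
module containing the $T$-invariant $y\otimes1$. This contradicts Lemma \ref{crit}. So
$\tilde\beta(x)\ne0$ for some basis element $x$, which by \eqref{eq:tilde} means that $x\to y$.
Since $y$ was arbitrary and the basis is finite, $L$ contains a cycle. By Proposition
\ref{cycle}, after changing $T$ we have a cycle of length two. Let $\alpha$ and $\beta$ now
denote its weights, and let $\rho\colon H\to B$ be as in Proposition \ref{block}.

Let $W$ be the subspace of the $B$-module $B\otimes B$ spanned by the elements
$m_\mu:=e_\mu\otimes e_{-\mu}$ with $\mu\in\Gamma$. The multiplication table of $B$ gives
\begin{align*}
e_\gamma\cdot m_\mu
&=\omega(\gamma,\mu)\,(e_{\mu+\gamma}\otimes e_{-\mu}-e_\mu\otimes e_{\gamma-\mu})\,,\\
e_{-\gamma}e_\gamma\cdot m_\mu
&=\omega(\gamma,\mu)^2\,(m_{\mu+\gamma}-2m_\mu+m_{\mu-\gamma})\,.
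\end{align*}
For $\delta\in\Gamma$ define a linear form $q_\delta$ on $W$ by
$q_\delta(m_\mu):=\omega(\delta,\mu)^2$. Since $(a+b)^2-2a^2+(a-b)^2=2b^2$, we have
$$q_\delta(e_{-\gamma}e_\gamma\cdot m)=2\,\omega(\delta,\gamma)^2\,q_\gamma(m)
\quad\mbox{ for all }m\in W\,.$$
Applying this twice, we obtain
\begin{equation}\label{eq:four}
q_\beta(e_{-\alpha}e_\alpha e_{-\beta}e_\beta\cdot m)
=2\,q_\alpha(e_{-\beta}e_\beta\cdot m)=4\,q_\beta(m)\,.
\end{equation}
As $q_\beta\ne0$ and $p\ne2$, the operator $e_{-\alpha}e_\alpha e_{-\beta}e_\beta$ is not
nilpotent on $W$.

Choose $v_\gamma\in H\cap L_\gamma$ with $\rho(v_\gamma)=e_\gamma$, and put
$u:=v_{-\alpha}v_\alpha v_{-\beta}v_\beta\in u(L)$. The map $\rho\otimes\rho$ sends
$(H\otimes H)^T$ onto $W$ and intertwines $u$ with the above operator. Hence $u$ is not
nilpotent on $(L\otimes L)^T$. But $u$ lies in the augmentation ideal and commutes with $T$,
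which contradicts Corollary \ref{inherit}(2).
\end{proof}

\noindent{\bf Remark.} The hypothesis $p\ne2$ was used only to ensure that the eigenvalue $4$
in \eqref{eq:four} is non-zero. For $p=2$ the algebra $B$ is the three-dimensional simple Lie
algebra, and its minimal $2$-envelope is the counterexample at the end of \cite{FSW}. For $p>3$
it is isomorphic to $H(2;\underline{1};\Phi(\tau))^{(1)}$ (see \cite[Section 10.3]{StrII}),
the algebra that needs separate treatment in \cite{FSW}. Neither identification is used above.

\end{document}
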